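# Listing with Polynomial Delay Can Require Exponential Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we ask whether every problem that can be listed with polynomial delay can also be listed with polynomial delay and polynomial space. We give a negative answer under standard hardness assumptions, for problems whose solutions are checkable in polynomial time and may be output in any order. The assumptions are Learning with Errors, the Decisional Linear assumption, and that E requires circuits of exponential size. None of them mentions memory. We prove the lower bound by turning a listing algorithm with small delay and space into a compression scheme, and the compression scheme into small circuits for all of E.

If the cryptographic primitives have subexponential security and a quasi-linear prover, the assumption on E can be dropped and the lower bound becomes $2^{n^\delta}$. Additionally, if E requires exponential space, polynomial delay does not even imply incremental polynomial time in polynomial space. These results answer both parts of an open problem of Strozecki (2023).

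## 1 Introduction

A polynomial delay algorithm (Johnson et al. (1988)) may keep in memory everything it has found so far. Since the output is usually exponential, it can run out of memory long before it runs out of time. For this reason, Sacomoto (2014), following Fukuda et al. (1997), takes polynomial delay *together with* polynomial space as the standard of efficiency. That thesis meets the standard for cycles, bubbles and bounded length paths. In the last case, the earlier methods (Yen (1971); Lawler (1972)) needed memory proportional to the number of paths.

Much work in enumeration is devoted to removing memory in this way, either for one problem or by a general technique (Avis and Fukuda (1996); Conte and Uno (2019); Brosse et al. (2022)). It is natural to ask whether this can always be done.

Let $\mathsf{DelayP}$ and $\mathsf{IncP}$ be the classes of problems with efficiently checkable solutions that can be listed with polynomial delay and in incremental polynomial time, respectively. Let $\mathsf{DelayP}^{\rm poly}$ and $\mathsf{IncP}^{\rm poly}$ be their polynomial space versions. Open problem 4.1 of Strozecki (2023) asks to prove, under some complexity hypothesis, that
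$$\mathsf{DelayP}\ne\mathsf{DelayP}^{\rm poly}\qquad\text{and}\qquad \mathsf{IncP}\ne\mathsf{IncP}^{\rm poly}.$$
A hypothesis is needed, since either separation implies $\mathsf P\neq\mathsf{NP}$.

### 1.1 Previous work

The related results fall into three groups.

1. *Space in enumeration.* Without checkability, the separations follow from $\mathsf{EXP}\ne\mathsf{PSPACE}$: trivial solutions give the time to decide an EXP-complete problem (Strozecki (2023)). With checkability this argument fails, because exhaustive search lists all solutions in polynomial space. Padding still works if one assumes a simultaneous time and space lower bound for a problem in NP, such as the conjecture of Pilipczuk and Wrochna (2018), but this assumes the very phenomenon in question. Capelli and Strozecki (2023) showed that the queue used to turn amortized delay into worst-case delay can always be removed. They also proved a black-box lower bound for doing so while preserving the order.

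2. *Total search problems.* Capelli and Strozecki (2019) related incremental and output polynomial time to TFNP by attaching a long free string to each witness. Hubáček et al. (2017) used witness-indistinguishable proofs to make cryptographic search problems total. We use both devices.

3. *Compression and proofs of space.* Ball and Guan (2026) built proofs of space from cryptography and the hardness of E against nondeterministic circuits. They use succinct arguments to certify the hash tree root of a long computed string, as we do. Their setting is an interactive protocol with honestly generated parameters, whereas a listing algorithm chooses its own outputs and must work on every input. Iterating a decompressor along a tree to obtain a small circuit follows Goldreich et al. (1986), Jeřábek (2004) and Korten (2021). Korten (2022) showed that efficient compression gives small-space simulations; our reduction goes in the opposite direction.

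### 1.2 Results

Let $\mathsf E=\mathsf{DTIME}(2^{O(m)})$. We use the following hypotheses, whose cryptographic terms are defined in Section 2.2.

- **(Crypto)** There are a collision-resistant hash family and a certified succinct argument for deterministic computations, both polynomially secure. This follows from Learning with Errors (LWE) and the Decisional Linear assumption (Lemma 2.4).
- **(Crypto⁺)** These primitives exist with security $2^{\lambda^\eta}$, for some $\eta\in(0,1]$, and with a quasi-linear prover.
- **(Size)** For some $\gamma>0$, some $f\in\mathsf E$ needs circuits of size more than $2^{\gamma m}$ for infinitely many input lengths $m$.
- **(Space)** For some $\gamma>0$, some $f\in\mathsf E$ is not computable in space $O(2^{\gamma m})$.

The last two are weak forms of the derandomization hypotheses of Impagliazzo and Wigderson (1997) and Sipser (1988). Below, $n\geq 2$ is the input length and all algorithms are deterministic.

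**Theorem 1.1.** *Assume (Crypto) and (Size). There are a problem in $\mathsf{DelayP}$ and an $\varepsilon>0$ such that no algorithm for the problem has, for all $k$, delay and space at most $\mathrm{poly}(n)\,k^\varepsilon$ up to its $k$th output. In particular, $\mathsf{DelayP}\ne\mathsf{DelayP}^{\rm poly}$.*

Thus, to keep a polynomial delay, the memory must grow as a power of the number of solutions output. With stronger primitives, cryptography alone is enough.

**Theorem 1.2.** *Assume (Crypto⁺). There are a problem in $\mathsf{DelayP}$ and a $\delta>0$ such that no algorithm for the problem has delay and space at most $2^{n^\delta}$ for all large $n$.*

Under the hypothesis on space, no polynomial slowdown helps.

**Theorem 1.3.** *Assume (Crypto) and (Space). There are a problem in $\mathsf{DelayP}$ and an $\varepsilon>0$ such that no algorithm for the problem outputs, for all $k$, its first $k$ solutions in time $\mathrm{poly}(n,k)$ and space $\mathrm{poly}(n)\,k^\varepsilon$. In particular, $\mathsf{DelayP}\not\subseteq\mathsf{IncP}^{\rm poly}$ and $\mathsf{IncP}\ne\mathsf{IncP}^{\rm poly}$.*

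The separating problems are constructed for the purpose. We also transfer the first separation to bubble listing on a polynomial time recognizable class of graphs.

The paper is organized as follows. Section 2 gives the definitions and tools, and Section 3 the main ideas. We prove Theorem 1.3, which is the simplest, in Section 4, and Theorems 1.1 and 1.2 in Section 5. Section 6 treats bubbles.

## 2 Preliminaries

### 2.1 Listing problems

A *listing problem* assigns to each instance $I$ a set of solutions of length $\mathrm{poly}(|I|)$, with membership decidable in polynomial time. An algorithm solves it if it outputs each solution exactly once, in any order. Strings that are not valid instances have no solutions.

Listing algorithms run on a random access machine with logarithmic cost. A *configuration* is a self-delimiting encoding of the input, the program counter and the memory. The *space* is the length of the configuration. A Turing machine can simulate one step in space $B$ using $\mathrm{poly}(B)$ time and $O(B)$ space.

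We use the following folklore fact (see Capelli and Strozecki (2019)).

**Lemma 2.1.** *Suppose that an algorithm solves a listing problem and that, for a polynomial $p$, at every moment it has made at most $(k+1)p(n)$ steps, where $k$ is the number of outputs so far. Then the problem is in $\mathsf{DelayP}$.*

*Proof.* Simulate the algorithm and put its outputs in a queue. Release the $j$th solution after step $jp(n)+1$, when it has necessarily been found. Empty the queue when the simulation ends. ∎

### 2.2 Hash trees and succinct arguments

A *program* $M$ is a multitape Turing machine together with its input, and $|M|$ is the length of its description. A universal machine runs $T$ steps of $M$ in time $T\,\mathrm{poly}(|M|,\log T)$. A *claim* is a pair $(M,T)$, where $T$ is a power of two. It is *true* if $M$ accepts within $T$ steps.

Each primitive has a security parameter $\lambda$ and a random key. The key is sampled in time $\mathrm{poly}(\lambda)$, and its length depends only on $\lambda$.

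**Definition 2.2 (Hash family).** A hash family gives, for every string $\kappa$ of the key length, a function $h_\kappa:\{0,1\}^{2\lambda}\to\{0,1\}^\lambda$ computable in polynomial time. It is *$s$-secure* if, for all large $\lambda$, no circuit of size $s(\lambda)$ that receives a random key $\kappa$ finds $x\neq x'$ with $h_\kappa(x)=h_\kappa(x')$ with probability more than $1/s(\lambda)$.

Let $L\ge2$ be a power of two. The *hash tree* of $y_1,\dots,y_L\in\{0,1\}^\lambda$ is the complete binary tree with these leaves, in which each internal node holds the hash of its two children (Merkle (1987)).

An *opening* of position $i$ consists of a value for leaf $i$ and values for the $\log L$ siblings along its path to the root. It is *valid for $\rho$* if hashing along this path gives $\rho$. The *genuine* opening is the one read from the tree. Two different openings of the same position, both valid for $\rho$, give a collision at the highest node where they hash different inputs.

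**Definition 2.3 (Succinct argument).** A succinct argument consists of a key sampler, an integer $\theta\ge1$, and two deterministic algorithms for claims $(M,T)$ with $T\le2^\lambda$. The prover computes a proof $\pi$ in time $T^\theta\mathrm{poly}(\lambda,|M|)$. The verifier runs in time $\mathrm{poly}(\lambda,|M|)$ and rejects proofs longer than this bound. For every key $\sigma$ that the sampler can produce, the prover's proof of every true claim is accepted (*completeness*). The argument is:

- *$s$-secure* if, for all large $\lambda$ and every false claim with $|M|,T\le s(\lambda)$, no circuit of size $s(\lambda)$ that receives a random key finds an accepted proof of it with probability more than $1/s(\lambda)$;
- *certified* if there is a polynomial time test passed by every key that the sampler can produce, and completeness holds for every string that passes the test;
- *quasi-linear* if $\theta=1$.

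A primitive is *polynomially secure* if it is $\lambda^c$-secure for every $c$. Certification matters because the key will be part of the instance, and a listing algorithm has to deal with all instances.

We rely on three published results, with all assumptions taken against polynomial-size circuits.

1. LWE gives a polynomially secure hash family, by the construction of Ajtai (1996).
2. LWE gives a polynomially secure succinct argument (Choudhuri et al. (2021)). Their key depends on the time bound, so we include one key for each power of two.
3. The Decisional Linear assumption gives one-message proofs for NP, without setup, that are perfectly complete, perfectly sound and witness indistinguishable (Groth et al. (2006)). The last property means that proofs made from two witnesses of the same statement are computationally indistinguishable.

**Lemma 2.4.** *LWE and the Decisional Linear assumption imply (Crypto).*

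*Proof.* It only remains to certify the keys, which we do in the manner of Hubáček et al. (2017). The new key consists of two independent keys $\sigma_0,\sigma_1$ and a witness-indistinguishable proof that at least one of them is an output of the sampler. The witness used is the randomness of $\sigma_0$. The test checks this proof. The new verifier accepts $\pi$ if the old one accepts it under $\sigma_0$ or under $\sigma_1$.

By perfect soundness, a key that passes the test has a component for which completeness holds. The new prover tries both components, with the time bounds enforced, and returns an accepted proof.

A forgery is accepted under one of the two components. To reduce a forgery under $\sigma_1$ to the old scheme, we receive $\sigma_1$ and generate the rest of the key ourselves. For a forgery under $\sigma_0$, we first switch the witness to the randomness of $\sigma_1$. Since forgeries are efficiently recognizable, this changes their probability negligibly, and the same reduction applies. ∎

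Quasi-linear provers are also known from LWE (Freitag et al. (2022)). Since that result is stated for polynomial security, we keep (Crypto⁺) as a hypothesis on the primitives.

### 2.3 Unbalanced expanders

**Lemma 2.5 (Guruswami et al. (2009)).** *For all integers $w,K\geq 1$ with $2K\le2^w$, there is a map $\Gamma:\{0,1\}^w\times[D]\to[L]$, with $D\le\mathrm{poly}(w)$ and $L\le K^2\mathrm{poly}(w)$, such that*
$$|\{\Gamma(z,j): z\in Z,\ j\in[D]\}|\ge K$$
*for every set $Z$ of $2K$ strings. Moreover, $L\geq 2$ is a power of two, and $D$, $L$ and $\Gamma(z,j)$ are computable in time $\mathrm{poly}(w)$.*

This is their Theorem 1.3 for sets of size at most $2K$, with $\alpha=1$ and expansion $D/2$, and with $L$ rounded up.

## 3 Overview and main ideas

The proof of Theorem 1.1 has the following steps.

1. An instance describes a long computation whose output is a string $u$, much longer than the instance. We add trivial solutions, called *counters*. Listing them gives an algorithm with large memory the time to compute and store $u$.

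2. The instance also contains the root of a hash tree over an encoding of $u$. Solutions of a second kind, called *samples*, open a few leaves chosen by an expander. Samples are easy to check, and easy to produce once $u$ is stored. Any sufficiently large set of genuine samples determines $u$.

3. The root in the instance may be wrong. A succinct proof of this fact, with any long string attached, is a solution of a third kind, called a *complaint*. In both cases there are enough easy solutions to pay for an exhaustive search for all the others, including forged ones. This gives polynomial delay on every instance.

4. If the root is right, an efficient algorithm can find neither a complaint nor a false opening. It soon runs out of counters, so some short interval of its run contains many genuine samples. Its configuration at the start of that interval is a short description of $u$, which can be decoded *quickly*, however long $u$ took to compute.

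5. This description is itself the output of a short program. We can therefore concatenate several descriptions and compress again. The instances remain short because they contain the program rather than the descriptions. Repeating along a tree gives small circuits for every function in E.

## 4 A lower bound for incremental polynomial time

In this section, we prove Theorem 1.3. It needs only counters and succinct proofs.

An instance is a tuple $(1^\lambda,\sigma,M,T)$, where $\lambda\ge2$, the key $\sigma$ passes the test, and $T\le 2^\lambda$ is a power of two. Put $\nu=\lambda+|M|$. The *verdict* is $1$ if $M$ accepts within $T$ steps, and $0$ otherwise.

For $b\in\{0,1\}$, let $M^b$ be the program that computes the verdict and accepts if it equals $b$. Let $T^*$ be the least power of two that is at least $T\nu^{c_1}$, where the constant $c_1$ ensures that $M^b$ halts within $T^*$ steps. We require $T^*\le 2^\lambda$. Put $N=(T^*)^\theta$. Finally, let $w=\nu^{c_0}$, where the constant $c_0$ makes $w$ larger than the length of any accepted proof of $(M^b,T^*)$.

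**Problem 4.1 (Listing verdicts).** Given such an instance, output all counters $i\in[N]$, and all triples $(b,\pi,z)$ such that $\pi$ is an accepted proof of $(M^b,T^*)$ and $z\in\{0,1\}^w$.

**Lemma 4.2.** *Problem 4.1 is in $\mathsf{DelayP}$.*

*Proof.* Output the $N$ counters. Compute the verdict $b_0$ and an accepted proof $\pi_0$ of the true claim, in time $N\,\mathrm{poly}(n)$. Output the $2^w$ triples $(b_0,\pi_0,z)$. Then try each of the fewer than $2^{w+1}$ other pairs $(b,\pi)$, and output its $2^w$ triples if it is accepted. Lemma 2.1 applies. ∎

*Proof of Theorem 1.3.* Take $f$ and $\gamma\le 1$ from (Space), with $f$ computable in time $2^{em}$ for an integer $e$. Put $\varepsilon=\gamma/(4\theta(e+1))$. Suppose that an algorithm $A$ for Problem 4.1 outputs its first $k$ solutions in time $(nk)^a$ and space $n^ak^\varepsilon$.

Given $x\in\{0,1\}^m$, let $M$ be the program that decides $f(x)$. Let $T=2^{em}$ and $\lambda=\lceil2^{\delta m}\rceil$, where $\delta>0$ is a rational constant. Then $n\le\mathrm{poly}(\lambda)$. Choose $\delta$ so small that, for large $m$, we have $T^*\le2^{(e+1)m}$, and both $n^a$ and the time of the key sampler are at most $2^{\gamma m/4}$.

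For a key $\sigma$, run $A$ until it outputs a triple, and let $b(\sigma)$ be the first entry of that triple. This happens within $N+1$ outputs. The space used is therefore at most
$$n^a(N+1)^\varepsilon=O(2^{\gamma m/2}),$$
and the time is $2^{O(m)}=\lambda^{O(1)}$.

If $b(\sigma)\ne f(x)$, the run has found an accepted proof of the false claim $(M^{1-f(x)},T^*)$, which does not depend on $\sigma$. By security, for large $m$ this has probability less than $1/2$.

Hence $f(x)$ is the majority value of $b(\sigma)$ over all random strings of the sampler. We can compute this majority in space $O(2^{\gamma m/2})$ by reusing memory, which contradicts (Space). ∎

## 5 A lower bound for polynomial delay

The argument above obtains a single bit from the listing algorithm, and so it needs a hypothesis on space. We now force the algorithm to reveal a long string.

### 5.1 The problem

An instance is a tuple
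$$I=(1^\lambda,\kappa,\sigma,M,T,K,\rho).$$
Here $\lambda\ge2$, $\kappa$ is a hash key, $\sigma$ is a key that passes the test, $M$ is a program, $T,K\le2^\lambda$ are powers of two written in binary, and $\rho\in\{0,1\}^\lambda$. For constants $c_0,c_1$ fixed below, define
$$\nu=\lambda+|M|,\qquad w=\nu^{c_0},\qquad T^*=2^{\lceil\log(TK^3\nu^{c_1})\rceil},\qquad N=(T^*)^\theta .$$
We require $T^*\le2^\lambda$. Let $\Gamma$, $D$ and $L$ be given by Lemma 2.5 for $w$ and $K$.

Let $u=u_0\dots u_{K-1}$ be the first $K$ bits output by $M$ within $T$ steps, padded with zeros if necessary. Let $p$ be the least prime larger than $L$. The *table* of $I$ is
$$y_i=\sum_{j=0}^{K-1}u_j\,i^j \bmod p,\qquad i\in[L],$$
with each entry written on $\lambda$ bits. Any $K$ entries determine $u$ by interpolation.

The *true root* is the root of the hash tree of the table under $h_\kappa$. The instance is *honest* if $\rho$ is the true root. Let $M^*$ be the program with input $(1^\lambda,\kappa,M,T,K,L,\rho)$ that computes the true root and accepts if it differs from $\rho$. Note that $|M^*|\le\mathrm{poly}(\nu)$ and that $M^*$ does not depend on $\sigma$.

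We now fix the constants.

- Choose $c_0$ so that $w\ge\theta\lambda$, $w\ge\lambda(\lambda+2)$, and $w$ exceeds the length of any accepted proof of a claim about $M^*$.
- The running time of $M^*$ is $(T+LK)\,\mathrm{poly}(\nu)\le TK^3\mathrm{poly}(\nu)$. Choose $c_1$ so that $M^*$ halts within $T^*$ steps and $T^*\ge\max(4K,2L)$.

In particular $p\le 2L\le2^\lambda$, so the entries of the table fit on $\lambda$ bits. Also $N\le 2^w$. The claim $(M^*,T^*)$ is true exactly when $I$ is not honest.

**Problem 5.1 (Listing samples).** Given such an instance, output all solutions of the following three kinds, each marked with its kind:

1. the *counters* $i\in[N]$;
2. the *samples* $(z,o_1,\dots,o_D)$, where $z\in\{0,1\}^w$ and each $o_j$ is an opening of position $\Gamma(z,j)$ that is valid for $\rho$;
3. the *complaints* $(z,\pi)$, where $z\in\{0,1\}^w$ and $\pi$ is an accepted proof of $(M^*,T^*)$.

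All solutions have polynomial length and are checkable in polynomial time. In an honest instance, a sample is *genuine* if all its openings are genuine. There is exactly one genuine sample for each $z$.

### 5.2 A polynomial delay algorithm

The pseudocode is given in Algorithm 1.

**Algorithm 1:** `list_samples(I)`

```
 1  output the N counters
 2  compute and store the table and its hash tree
 3  if ρ is the true root then
 4      for each z in {0,1}^w, output the genuine sample for z
 5  else
 6      compute an accepted proof π0 of (M*, T*)
 7      for each z in {0,1}^w, output the complaint (z, π0)
 8  for each i in [L], find the list O[i] of all valid openings of i
 9  find the list Π of all accepted proofs of (M*, T*)
10  for each z in {0,1}^w, skipping the solution of line 4 or 7, do
11      output every sample in {z} × O[Γ(z,1)] × ... × O[Γ(z,D)]
12      output every complaint in {z} × Π
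```

**Lemma 5.2.** *Problem 5.1 is in $\mathsf{DelayP}$.*

*Proof.* Line 6 succeeds because the claim is true and $\sigma$ passes the test. By lines 8–12, every solution is output exactly once.

Lines 2 and 6 take time $N\,\mathrm{poly}(n)$, and they come after $N$ outputs. Each output of lines 4 and 7 takes polynomial time, using the stored tree or proof. In either case, at least $2^w$ solutions precede line 8.

Line 8 tries at most
$$L\,2^{\lambda(\log L+1)}\le2^{\lambda(\lambda+2)}\le2^w$$
candidates, and line 9 tries at most $2^w$. Each candidate is tested in polynomial time. Lines 10–12 take polynomial time for each $z$, including the test for an empty list, plus polynomial time for each output. Lemma 2.1 applies. ∎

This proof does not use the security of either primitive.

### 5.3 Turning a listing algorithm into a compressor

From now on, both primitives are $s$-secure and $A$ is an algorithm that solves Problem 5.1. We say that $A$ is *$(B,Q)$-bounded* on an instance if its delay and space are at most $B$ up to its $Q$th output, or throughout its run if there are fewer outputs.

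**Lemma 5.3.** *There is an integer $c\ge2$, independent of $A$, and there are deterministic procedures `pack` and `unpack` such that the following holds for all large $\lambda$.*

*Let $M$ be a program and let $T,K,B$ be powers of two, with*
$$Q=(TKB)^c\le\min(s(\lambda),2^\lambda).$$
*Suppose that, for all keys $\kappa,\sigma$ that can be sampled, the honest instance $I$ with these parameters has length at most $B$, and $A$ is $(B,Q)$-bounded on it. Then:*

1. *$\mathtt{pack}(\lambda,\kappa,\sigma,M,T,K,B)$ returns a string $H$ of $B$ bits, within $T^\theta(KB)^c$ steps of a Turing machine;*
2. *for given $K$ and $B$, `unpack` is computed by a circuit of size at most $(KB)^c$, with $B$ inputs and $K$ outputs;*
3. *$\mathtt{unpack}(H)=u$ with probability at least $1-2/s(\lambda)$ over independent random keys $\kappa,\sigma$.*

*Proof.* The procedure `pack` computes the true root, builds $I$, and simulates $A$ on $I$ up to its $2N$th output. This output exists, since there are $N$ counters and $2^w\ge N$ genuine samples.

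Divide these $2N$ outputs into *windows* of $4K$ consecutive outputs. This is possible because $N$ and $K$ are powers of two and $N\ge4K$. At least half of the outputs are not counters. Hence some window contains at least $2K$ outputs that are not counters. The procedure takes the first such window. It returns the configuration of $A$ just after the preceding window, or the initial configuration if there is none, padded to $B$ bits.

The procedure `unpack` reads $I$ from the configuration and resumes $A$ for $4K$ outputs, which takes at most $4KB$ steps of $A$. It collects the positions and leaf values opened by the samples. It then interpolates a polynomial of degree less than $K$ modulo $p$ from $K$ distinct positions, and returns the coefficients. If any step fails or exceeds its time or space bound, it returns $0^K$.

*Cost.* Since $\nu\le|I|\le B$, we have $T^*\le T\,\mathrm{poly}(K,B)$ and $N\le T^\theta\mathrm{poly}(K,B)$. Thus `pack` takes time $T^\theta\mathrm{poly}(K,B)$, and `unpack` takes time $\mathrm{poly}(K,B)$. The degrees of these polynomials do not depend on $A$. Constant factors that depend on $A$ are absorbed because $B\ge\lambda$ is large. A large enough $c$ gives items 1 and 2. It also gives $2N,T^*,|M^*|\le Q$, so the instance is valid and the bounds on $A$ cover the whole simulation.

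*Correctness.* Suppose that the first $2N$ outputs are all counters or genuine samples. The chosen window then contains $2K$ different genuine samples, which have $2K$ different strings $z$. By Lemma 2.5, they reveal at least $K$ different entries of the table. Hence `unpack` returns $u$.

There are two ways in which the supposition can fail.

- *A sample is not genuine.* One of its openings differs from the genuine opening of the same position, and the two give a collision of $h_\kappa$. Fix $\sigma$. A circuit that receives $\kappa$ can build the tree and the instance, run $A$, and extract this collision.
- *A complaint is output.* Fix $\kappa$. The claim $(M^*,T^*)$ is then fixed and false. A circuit that receives $\sigma$ can run $A$ and extract an accepted proof of it.

Both circuits have size $\mathrm{poly}(T,K,B)$, which is at most $Q\le s(\lambda)$ for large enough $c$. So each event has probability at most $1/s(\lambda)$. ∎

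The important point is that the size in item 2 does not depend on $T$.

### 5.4 Turning the compressor into small circuits

Let $f$ be computable in time $2^{em}$, where $e$ is an integer. Given $m$, choose positive integers $b,d$ with $bd\ge m$, and a power of two $B$. Define
$$K=2^bB,\qquad T_0=2^{em},\qquad T_j=T_{j-1}^{\theta}(KB)^{c+1},\qquad Q=(T_dKB)^c. \tag{1}$$

**Lemma 5.4.** *There is an integer $g\geq 1$, independent of $A$ and $f$, such that the following holds for all large $\lambda$. Suppose that $Q\le\min(s(\lambda),2^\lambda)$, that $B\ge\lambda^g$, and that $A$ is $(B,Q)$-bounded on all instances of length between $\lambda$ and $\lambda^g$. Then $f$ on $m$ bits has a circuit of size at most $d(KB)^{c+1}$.*

*Proof.* For each level $j=1,\dots,d$ we use a separate pair of keys $(\kappa_j,\sigma_j)$, to be fixed below. We define a string $H_j(x)$ of $B$ bits for each $0\le j\le d$ and each $x\in\{0,1\}^{(d-j)b}$.

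The string $H_0(x)$ is the value of $f$ on the first $m$ bits of $x$, padded with zeros. For $j\ge1$, let $U_j(x)$ be the concatenation of the strings $H_{j-1}(xy)$ over $y\in\{0,1\}^b$, in lexicographic order. It has $K$ bits. We put
$$H_j(x)=\mathtt{pack}(\lambda,\kappa_j,\sigma_j,M_{j,x},T_j,K,B),$$
where $M_{j,x}$ is the following program for $U_j(x)$.

*The programs.* All the $M_{j,x}$ use the same Turing machine, which depends only on $A$, $f$ and the primitives. Its input consists of its own description, the numbers $\lambda,m,b,d,j,B$, the string $x$, and the keys of the levels below $j$. It goes through the strings $y\in\{0,1\}^b$. If $j=1$, it evaluates $f$ and outputs $H_0(xy)$. If $j>1$, it writes down $M_{j-1,xy}$, calls `pack` with the parameters of level $j-1$, and outputs the result.

*The instances are short.* From (1),
$$2^{bd+1}<(KB)^d\le Q\le2^\lambda. \tag{2}$$
So $d\le\lambda$, and $x$, $T_j$, $K$ and all the numbers above have $O(\lambda)$ bits. The description of the machine has constant length, which is at most $\lambda$ for large $\lambda$. Therefore every instance built by `pack` has length at most $\lambda^g\le B$, where $g$ depends only on the key lengths. As $T_j\le T_d$, the hypotheses of Lemma 5.3 hold at every level.

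*The programs finish in time.* We prove by induction that $M_{j,x}$ outputs $U_j(x)$ within $T_j$ steps. Each of its $2^b$ iterations takes $O(T_{j-1}^\theta(KB)^c)$ steps. This is clear for $j=1$, and follows from item 1 of Lemma 5.3 for $j>1$. Since $2^b=K/B$ and $B$ is large, the total is at most $T_j$.

*The keys.* We fix the keys in increasing order of level. Once the keys below level $j$ are fixed, so are all the programs $M_{j,x}$. By item 3 of Lemma 5.3, for each $x$ a random pair $(\kappa_j,\sigma_j)$ satisfies
$$\mathtt{unpack}(H_j(x))=U_j(x) \tag{3}$$
except with probability $2/s(\lambda)$. There are at most $2^{bd}$ strings $x$, and $2^{bd+1}<Q\le s(\lambda)$ by (2). Hence some pair of keys satisfies (3) for all $x$ at once.

*The circuit.* Pad the input with zeros and split it into blocks $x_1,\dots,x_d$ of $b$ bits. The circuit has the single string of level $d$ hardwired. It applies `unpack` and uses $x_1$ to select one of the $2^b$ pieces of the result. By (3), this piece is $H_{d-1}(x_1)$. It repeats with $x_2,\dots,x_d$, and outputs the first bit of $H_0(x_1\dots x_d)$. Each of the $d$ stages has size at most $(KB)^c+O(Kb)\le(KB)^{c+1}$. ∎

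### 5.5 Choosing the parameters

When $\theta>1$, the time $T_j$ is raised to a power at each level. We therefore use a tree of constant depth.

*Proof of Theorem 1.1.* Take $f$ and $\gamma$ from (Size), and fix an integer $d>5(c+1)/\gamma$. For each $m$, put $b=\lceil m/d\rceil$ and $B=2^{2b}$. Then $KB=2^{5b}$, and (1) gives
$$\log T_0\le edb,\qquad \log T_j=\theta\log T_{j-1}+5(c+1)b.$$
Thus $Q\le2^{Cb}$ for a constant $C$ that depends only on $c,d,e$ and $\theta$. Put $\varepsilon=1/C$. None of these constants depends on the listing algorithm.

Suppose that $A$ solves Problem 5.1 with delay and space at most $n^ak^\varepsilon$ up to its $k$th output, where $a\ge1$. Put
$$\lambda=\lfloor2^{b/(ag)}\rfloor .$$
Then $\lambda^g\le B$. For $n\le\lambda^g$ and $k\le Q$, we have
$$n^ak^\varepsilon\le2^b\cdot2^b=B.$$
Moreover $Q\le\lambda^{C'}$ for a constant $C'$. Both primitives are $\lambda^{C'}$-secure, and $\lambda^{C'}\le2^\lambda$ for large $m$.

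By Lemma 5.4, for all large $m$ the function $f$ has a circuit of size
$$d\,2^{5(c+1)\lceil m/d\rceil}\le2^{\gamma m}.$$
This contradicts (Size). The problem is in $\mathsf{DelayP}$ by Lemma 5.2. ∎

When $\theta=1$, each level only multiplies the time by a polynomial in $KB$. We can then afford a binary tree of depth $m$, and the circuits become small enough to break the hash family itself.

*Proof of Theorem 1.2.* Let $s(\lambda)=2^{\lambda^\eta}$ and $\theta=1$. Let $f(1^\mu,\kappa,i)$ be the $i$th bit of the lexicographically first collision of $h_\kappa$, at security parameter $\mu$. Collisions exist, because $h_\kappa$ compresses. We encode the inputs for parameter $\mu$ with a common length $m$, where $\mu\le m\le\mu^r$ for a constant $r$ and large $\mu$. Exhaustive search shows that $f\in\mathsf E$.

Choose $\delta>0$ so that
$$\zeta:=3g\delta/\eta<\eta/r.$$
Suppose that $A$ solves Problem 5.1 with delay and space at most $2^{n^\delta}$ for all large $n$. Put
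$$b=1,\qquad d=m,\qquad\lambda=\lceil m^{3/\eta}\rceil,\qquad B=2^{\lceil\lambda^{g\delta}\rceil}.$$
For large $m$ we have $B\ge\lambda^g$, and $B$ bounds the delay and space of $A$ on instances of length between $\lambda$ and $\lambda^g$.

Since $\log B=O(m^\zeta)$ and $\zeta<1$, equation (1) gives
$$\log Q=O(m\log B)=O(m^2).$$
On the other hand, $\lambda\ge\lambda^\eta\ge m^3$. Hence $Q\le\min(s(\lambda),2^\lambda)$ for large $m$.

By Lemma 5.4, $f$ has circuits of size $2^{O(m^\zeta)}=2^{o(\mu^\eta)}$. Taking $4\mu$ copies, one for each bit, gives a circuit of size $2^{o(\mu^\eta)}$ that finds a collision for every key at parameter $\mu$. This contradicts the security of the hash family. ∎

## 6 Listing bubbles with two-sided length constraints

A *bubble* with source $s$ is a pair of internally vertex-disjoint paths from $s$ to a common target. The bubbles that model alternative splicing events have both upper and lower bounds on their path lengths. This leads to the following problem.

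**Problem 6.1 (Listing two-sided bubbles).** Given a directed graph with positive integer arc weights, a vertex $s$, and integers $\beta\le\alpha$, all numbers in binary, output all bubbles with source $s$ whose two paths have weight in $[\beta,\alpha]$.

Sacomoto (2014) solves the case $\beta=0$ with polynomial delay and polynomial space, and shows that the lower bound makes the problem NP-hard. We show that it also creates instances where only the memory is the obstacle.

**Corollary 6.2.** *Under the hypotheses of Theorem 1.1 or of Theorem 1.2, there is a polynomial time recognizable class of acyclic instances on which Problem 6.1 is in $\mathsf{DelayP}$ but not in $\mathsf{DelayP}^{\rm poly}$.*

*Proof.* Let $I$ be an instance of Problem 5.1. Encode its solutions injectively by strings of a common length, and build a circuit of NAND gates that accepts exactly these strings.

We apply the usual reduction to subset sum. For a gate with inputs $x,x'$ and output $y$, take a new binary variable $q$ and write
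$$x+x'+2y+q=3.$$
This forces $y=\mathrm{NAND}(x,x')$ and determines $q$. Add an equation that sets the output of the circuit to $1$. Every left-hand side is at most $5$. Combining the equations in base $6$ therefore gives one equivalent equation $\sum_{i=1}^r a_ix_i=\tau$ over all the binary variables, with $a_i\ge0$ and $\tau\geq 1$.

Create vertices $s=v_0,v_1,\dots,v_r=t$. Join $v_{i-1}$ to $v_i$ by two internally disjoint paths of two arcs each, with total weights $2$ and $2+a_i$. Put $\alpha=\beta=\tau+2r$, and add an arc $(s,t)$ of weight $\alpha$. Finally, add an isolated arc whose weight encodes $I$. The resulting class is recognizable in polynomial time, since we can read $I$ and repeat the construction.

A bubble with source $s$ that avoids the arc $(s,t)$ must end at $v_1$, and one of its paths has weight $2<\beta$. So the solutions are exactly the bubbles formed by the arc $(s,t)$ and a path of weight $\alpha$ along the chain. They are in bijection with the solutions of $I$, and the bijection is computable in polynomial time in both directions. Both the upper and the lower bound follow. ∎

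## 7 Discussion and conclusions

We showed that, under standard assumptions, the memory of a polynomial delay algorithm cannot always be reduced to a polynomial. This holds for checkable solutions, for every output order, and with no black-box restriction on the algorithm. In particular, no general technique can do for all of $\mathsf{DelayP}$ what reverse search does for many of its problems.

The results are conditional, and some hypothesis is unavoidable. If $\mathsf P=\mathsf{NP}$, binary partition lists every checkable problem with polynomial delay and polynomial space.

The conclusion of Theorem 1.3 also implies a lower bound involving space. Suppose that every problem in P could be solved in polynomial time and polylogarithmic space simultaneously. For an incremental polynomial algorithm, each bit of the $k$th output is a polynomial time function of $(I,1^k)$. We could then compute it in time $\mathrm{poly}(n,k)$ and space $\mathrm{poly}(n)$, without storing the padding. This would give $\mathsf{IncP}=\mathsf{IncP}^{\rm poly}$.

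Our method leaves three questions open. The first is whether cryptography can be replaced by a worst-case hypothesis such as $\mathsf{NP}\not\subseteq\mathsf P/\mathrm{poly}$. The second concerns total time. Our proofs only use an initial part of the run, during which the keys are still secure, so they give no lower bound on the time for the whole listing. The last is whether the separation holds for a classical problem on all its instances, rather than on a constructed class as in Corollary 6.2.
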